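\documentclass[10pt,oneside,reqno]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage[title]{appendix}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\Dh}{\widehat D}

\begin{document}
\title{A Short Proof of Metastable Mixing for Conditional\\ Two Star Exponential Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Fang, Liu and Wang proved that the Kawasaki dynamics for the two star exponential random graph model with fixed edge density $p$ mixes in $O(n^2\log n)$ steps from every nearly regular graph. Their theorem holds in the replica symmetric region when $4\beta p(1-p)<1/2$, where $\beta$ is the model parameter. We give a short, elementary proof of the full theorem, with explicit constants. Clipping the degrees in the acceptance probability produces a chain that contracts on the whole state space, so ordinary path coupling applies. Reshuffling the edges at one vertex shows that a typical graph is nearly regular. The proof uses no graphons, large deviation principle, variational problem or enumeration of switchings.

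\section{Introduction}

An exponential random graph model (ERGM) weights a graph by the exponential of a linear combination of its subgraph counts. \citet{BBS} showed that the Glauber dynamics for a dense ferromagnetic ERGM mixes rapidly at high temperature and exponentially slowly at low temperature. \citet{BNN} showed that fast mixing survives at low temperature if one starts from a suitable graph and tolerates an exponentially small error. This is called metastable mixing.

We consider the two star ERGM conditioned on its number of edges. Let $\I=\binom{[n]}2$ be the set of the $N=\binom n2$ edge-positions, and identify a graph on $[n]$ with its edge set $x\subset\I$. For $\beta\ge0$ and an integer $k=pN$, the model is the probability measure
\begin{equation}\label{eq:model}
\mu(x)\ \propto\ \exp\Big\{\frac{2\beta}{n}\sum_{v\in[n]}\binom{\deg_x(v)}2\Big\}
\qquad\text{on}\qquad \Omega_k=\{x\subset\I:|x|=k\}.
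\end{equation}
\citet{FLW} located its replica symmetric threshold at
\[
c_p=\frac{1}{2p-1}\log\frac p{1-p}\qquad(c_{1/2}=2).
\]
Their main theorem concerns the Kawasaki dynamics, which moves one edge at a time.

\begin{theorem}[Theorem~\ref{thm:main}, informal version]
Suppose that $0\le\beta<c_p$ and $4\beta p(1-p)<1/2$. Then the nearly regular graphs carry all but exponentially little of the mass of $\mu$. Started from any one of them, the Kawasaki dynamics is within total variation distance $\delta$ of $\mu$ after $O(n^2\log(n^2/\delta))$ steps, for every $\delta\in[e^{-cn},1]$.
\end{theorem}

To our knowledge, the only earlier proof is that of \citet{FLW}. Its static part solves a variational problem for graphons and applies the large deviation principle of \citet{DL}. It then passes from the cut metric to individual degrees by computing the energy and the number of many-edge switchings. Its dynamic part confines the chain through an analysis of boundary excursions over successive time blocks, and couples arbitrary pairs of nearly regular graphs by means of a stopped contraction lemma.

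We keep their division of the problem into degree concentration, confinement and contraction, which originates in \citet{BBS} and \citet{BNN}. Two devices remove most of the work.

The first is to \emph{clip the degrees} in the acceptance probability. Contraction can fail for the original chain because of vertices with atypical degree. After clipping, such a vertex barely biases a move, and changing its degree by one has no effect at all. The clipped chain therefore contracts everywhere, and it is enough to couple graphs that differ by one exchange. Each degree also has an inward drift regardless of the other degrees, so confinement follows from Markov's inequality.

The second is to \emph{reshuffle one vertex}. A union bound over degree sequences shows that the degrees are close to their mean on average. To control a particular vertex $u$, take a uniform graph in $\Omega_k$ conditioned on the degree of $u$. The last $n-1$ transpositions of a Fisher--Yates shuffle turn it into an exactly uniform graph, and they move every other degree by at most $4$ in expectation. Jensen's inequality then gives the required bound without any counting.

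Several ingredients are borrowed. Our coupling and its balance of gains and losses are those of \citet[Section~5]{FLW}, specialized to neighboring graphs. Their Appendix~B, which builds on the cavity method of \citet{BNN}, also applies Jensen's inequality to a random modification at one vertex. The constant $c_p$ enters our proof through the inequality of \citet{KS} (see also \citealp{BK}), which is dual to Lemma~3.1 of \citet{FLW}. We reprove it using the tangent bound of \citet{JJ}. Truncating coefficients outside a good set is a familiar localization device, and exponential drift bounds are classical \citep{Hajek}. The only result we quote without proof is the path coupling lemma of \citet{BD}.

We do not enlarge the parameter region. The conjecture of \citet{FLW} that $\beta<c_p$ alone suffices is not addressed here.

Section~\ref{sec:pre} states the theorem, and Section~\ref{sec:proof} reduces it to three lemmas. These are proved in Sections~\ref{sec:conf} and~\ref{sec:path} and Appendix~\ref{sec:deg}.

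\section{Preliminaries and main result}\label{sec:pre}

Let $D(x)\in\mathbb R^n$ be the vector of centered degrees, $D_v(x)=\deg_x(v)-p(n-1)$. On $\Omega_k$ we have $\sum_vD_v=0$. Hence, with $\nu$ the uniform measure on $\Omega_k$, \eqref{eq:model} reads
\begin{equation}\label{eq:H}
\mu(x)=\frac{e^{H(x)}}{Z}\,\nu(x),\qquad H(x)=\frac\beta n\|D(x)\|_2^2,\qquad Z=\E_\nu e^{H}\ge1.
\end{equation}

A \emph{proposal} at $x$ is one of the $k(N-k)$ pairs $(f,g)$ with $f\in x$ and $g\in\I\setminus x$. It suggests the graph $x^{f\leftrightarrow g}=(x\setminus\{f\})\cup\{g\}$. The Kawasaki kernel $P$ draws a uniform proposal and moves to $y=x^{f\leftrightarrow g}$ with probability
\begin{equation}\label{eq:accept}
\frac{\mu(y)}{\mu(x)+\mu(y)}
=\ell\Big(\frac{2\beta}n\langle D(x),\one_g-\one_f\rangle+\frac\beta n|f\triangle g|\Big),
\qquad \ell(s)=\frac1{1+e^{-s}}.
\end{equation}
Otherwise it stays at $x$. Here $\one_f\in\mathbb R^n$ is the indicator of the two endpoints of $f$, and the equality follows from $D(y)=D(x)+\one_g-\one_f$. Call two graphs neighbors if they differ by one exchange. The resulting graph distance on $\Omega_k$ is $\rho(x,y)=|x\setminus y|\le n^2/2$.

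For $f\in\I$, let $2n\,r(f,x)$ be the number of edges of $x$ that have exactly one vertex in common with $f$, and put
\[
\Gamma_{p,\eps}=\{x\in\Omega_k:\ |r(f,x)-p|\le\eps\text{ for all }f\in\I\}.
\]
The restricted kernel $P_\eps$ on $\Gamma_{p,\eps}$ follows $P$ but rejects every move out of $\Gamma_{p,\eps}$. By detailed balance, $\mu$ is stationary for $P$, and $\pi_\eps=\mu(\,\cdot\mid\Gamma_{p,\eps})$ is stationary for $P_\eps$.

Fix a compact subset $B$ of
\[
\mathscr R_{\mathrm{Kaw}}=\{(p,\beta):\ 0<p<1,\ 0\le\beta<c_p,\ 4\beta p(1-p)<1/2\}.
\]
By compactness, we can choose $\kappa=\kappa(B)\in(0,1/4]$ so that, throughout $B$,
\begin{equation}\label{eq:kappa}
\kappa\le p\le1-\kappa,\qquad 0\le\beta\le c_p-\kappa,\qquad 8\beta\big(p(1-p)+\kappa\big)\le1-2\kappa .
\end{equation}

\begin{theorem}[{\citealp[Theorem~2.1]{FLW}}]\label{thm:main}
Let $0<\eps\le\kappa$ and $c=(\kappa\eps/5)^2$. There is $n_0=n_0(\kappa,\eps)$ such that, for all $n\ge n_0$ and all $(p,\beta)\in B$ with $pN\in\mathbb Z$,
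\[
\mu(\Gamma_{p,\eps/4}^c)\le e^{-cn},
\]
and the following statements hold for every $x\in\Gamma_{p,\eps/4}$.

\smallskip\noindent\textup{(i)} For every $T\le e^{cn}$, the $P$-chain and the $P_\eps$-chain started at $x$ admit a coupling under which they agree at all times $0,\dots,T$ with probability at least $1-e^{-cn}$.

\smallskip\noindent\textup{(ii)} If $e^{-cn}\le\delta\le1$ and $T=\lceil\kappa^{-1}n^2\log(n^2/\delta)\rceil$, then
\[
\tv(xP_\eps^T,\pi_\eps)\le\delta\qquad\text{and}\qquad\tv(xP^T,\mu)\le\delta .
\]
\end{theorem}

This is the original statement with its unspecified constants taken to be $\eps_0=\kappa$, $\alpha_{B,\eps}=c_{B,\eps}=c$ and $C_{B,\eps}=1/\kappa$. From now on, $n$ is sufficiently large in terms of $\kappa$ and $\eps$, and constants in $O(\cdot)$ depend only on $\kappa$. We use nothing about $(p,\beta)$ beyond \eqref{eq:kappa}, which in particular bounds $\beta$.

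\section{Proof of the main result}\label{sec:proof}

Set
\[
R_a=\{x\in\Omega_k:\ \|D(x)\|_\infty\le an\},\qquad h=4\eps/5,
\]
and let $\Dh_v(x)$ be the point of $[-hn,hn]$ closest to $D_v(x)$. The \emph{clipped kernel} $Q$ on $\Omega_k$ draws a uniform proposal $(f,g)$ and accepts it with probability
\begin{equation}\label{eq:clip}
A_x(f,g)=\ell\Big(\frac{2\beta}n\langle \Dh(x),\one_g-\one_f\rangle+\frac\beta n|f\triangle g|\Big).
\end{equation}
For every state and every proposal,
\begin{equation}\label{eq:omega}
\ell(-\omega)\le A_x(f,g)\le\ell(\omega),\qquad \omega=8\beta h+4\beta/n .
\end{equation}
We will need neither reversibility of $Q$ nor its stationary distribution.

\begin{lemma}[Degree concentration]\label{lem:deg}
We have $\mu(R_{\eps/5}^c)\le e^{-2cn}$.
\end{lemma}

\begin{lemma}[Confinement]\label{lem:conf}
With probability at least $1-e^{-2cn}$, a $Q$-chain started in $R_{3\eps/5}$ lies in $R_h$ at all times $t\le e^{cn}$.
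\end{lemma}

\begin{lemma}[Global contraction]\label{lem:path}
For all $x,y\in\Omega_k$ and all integers $T\ge0$,
\[
\tv(xQ^T,yQ^T)\le\tfrac12n^2e^{-\kappa T/n^2}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $G=\Gamma_{p,\eps/4}$.

\smallskip\noindent\textbf{Step 1: from local densities to degrees.}
For $f=\{u,v\}$ we have $2n\,r(f,x)=\deg_x(u)+\deg_x(v)-2\cdot\one\{f\in x\}$, so
\[
\big|2n(r(f,x)-p)-(D_u+D_v)\big|\le4 .
\]
Thus $R_a\subset\Gamma_{p,a+2/n}$ for every $a$. Conversely, $(n-2)D_u=\sum_{v\ne u}(D_u+D_v)$ gives $|D_u|\le\frac{n-1}{n-2}(\eps n/2+4)$ on $G$. Therefore
\begin{equation}\label{eq:incl}
R_{\eps/5}\subset G\subset R_{3\eps/5},\qquad R_{h+1/n}\subset\Gamma_{p,\eps}.
\end{equation}
Since $G\subset\Gamma_{p,\eps}$, Lemma~\ref{lem:deg} yields $\pi_\eps(G^c)\le\mu(G^c)\le e^{-2cn}$. This proves the first assertion.

\smallskip\noindent\textbf{Step 2: the three chains agree.}
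At a state in $R_h$ no degree is clipped, and by \eqref{eq:incl} no proposal leaves $\Gamma_{p,\eps}$. So $P$, $P_\eps$ and $Q$ have the same transition probabilities from such a state. From a common starting point in $G$, we may thus run the three chains identically until they leave $R_h$. By Lemma~\ref{lem:conf}, they agree up to time $e^{cn}$ with probability at least $1-e^{-2cn}$, which gives (i).

\smallskip\noindent\textbf{Step 3: mixing.}
Let $(M,\pi)$ be either $(P,\mu)$ or $(P_\eps,\pi_\eps)$. The time in (ii) satisfies $T=O(n^3)$, so $T\le e^{cn}$. For $x,y\in G$, Step~2 and Lemma~\ref{lem:path} give
\[
\tv(xM^T,yM^T)\le\tv(xQ^T,yQ^T)+2e^{-2cn}\le\delta/2+2e^{-2cn}.
\]
Since $\pi=\sum_y\pi(y)\,yM^T$ and $\pi(G^c)\le e^{-2cn}$, averaging over $y$ gives
\[
\tv(xM^T,\pi)\le\delta/2+3e^{-2cn}\le\delta.\qedhere
\]
\end{proof}

\section{Confinement and proof of Lemma~\ref{lem:conf}}\label{sec:conf}

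Under $Q$, a large degree is more likely to fall than to rise, whatever the rest of the graph looks like. We can therefore treat one vertex at a time.

\begin{proof}[Proof of Lemma~\ref{lem:conf}]
Fix a vertex $u$, and put
\[
\lambda=\kappa h,\qquad V(x)=\exp\big\{\lambda\big(D_u(x)-(1-\kappa)hn\big)\big\}.
\]
We claim that
\begin{equation}\label{eq:drift}
QV\le V+1\qquad\text{on }\Omega_k .
\end{equation}
One step changes $D_u$ by at most one and $e^\lambda\le2$, so this holds wherever $V\le1$.

Suppose that $V(x)>1$. Write $d=\deg_x(u)=q(n-1)$, so that $q\ge p+(1-\kappa)h$. Let $Q_+$ and $Q_-$ be the probabilities that the next step raises and lowers $d$, respectively. At most $k(n-1-d)$ proposals raise $d$, and at least $d(N-k-n)$ lower it. By \eqref{eq:omega} and the identity $\ell(\omega)/\ell(-\omega)=e^\omega$,
\[
\frac{Q_+}{Q_-}\le\frac{k(n-1-d)}{d(N-k-n)}\,e^{\omega}
=\frac{p(1-q)}{q(1-p)}\,e^{8\beta h+O(1/n)} .
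\]
Let $\sigma=p(1-p)+h\le1/2$. Since $s(1-s)\le\sigma$ for $p\le s\le p+h$,
\[
\frac{p(1-q)}{q(1-p)}=\exp\Big\{-\int_p^q\frac{ds}{s(1-s)}\Big\}\le e^{-(1-\kappa)h/\sigma}.
\]
Also $8\beta\le(1-2\kappa)/\sigma$ by \eqref{eq:kappa}. Hence $Q_+/Q_-\le e^{-\lambda/\sigma+O(1/n)}\le e^{-\lambda}$, and
\[
QV(x)-V(x)=V(x)(e^\lambda-1)(Q_+-e^{-\lambda}Q_-)\le0 .
\]
This proves \eqref{eq:drift}.

Let $(Y_t)$ be the $Q$-chain. We have $V(Y_0)\le1$ because $3\eps/5=3h/4\le(1-\kappa)h$. So \eqref{eq:drift} gives $\E V(Y_t)\le t+1$, and by Markov's inequality
\[
\PP\big(D_u(Y_t)>hn\big)\le(t+1)e^{-\lambda\kappa hn}=(t+1)e^{-16cn}.
\]
Taking complements of graphs replaces $p$ by $1-p$, $D$ by $-D$, and the proposal $(f,g)$ by $(g,f)$. It preserves \eqref{eq:kappa} and \eqref{eq:clip}, so the same bound holds for $\PP(D_u(Y_t)<-hn)$. Summing over $u$ and $t\le e^{cn}$ bounds the probability of leaving $R_h$ by $2n(e^{cn}+1)^2e^{-16cn}\le e^{-2cn}$.
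\end{proof}

\section{Path coupling and proof of Lemma~\ref{lem:path}}\label{sec:path}

We use path coupling in the following form (\citealp{BD}; \citealp[Theorem~14.6]{LP}). Let $Q$ be a Markov kernel on the vertices of a finite connected graph with graph distance $\rho$, and let $\gamma\in(0,1)$. Suppose that for every pair of neighbors $x,y$ there is a coupling $(X',Y')$ of $Q(x,\cdot)$ and $Q(y,\cdot)$ with $\E\rho(X',Y')\le1-\gamma$. Then $\tv(xQ^T,yQ^T)\le(1-\gamma)^T\rho(x,y)$ for all $x$, $y$ and $T$.

\begin{proof}[Proof of Lemma~\ref{lem:path}]
It suffices to verify this hypothesis with $\gamma=\kappa/n^2$. Let $y=x^{f_0\leftrightarrow g_0}$, and let $\tau$ be the transposition of the positions $f_0$ and $g_0$, so that $\tau x=y$. When $x$ proposes $(f,g)$, let $y$ propose $(\tau f,\tau g)$. Use one uniform random variable for both acceptance decisions.

\smallskip\noindent\emph{Case 1: $f=f_0$ or $g=g_0$.}
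If $f=f_0$, both new graphs contain $x\cap y$. If $g=g_0$, both are contained in $x\cup y$. Either way the distance remains at most one. For the $(N-k-1)+(k-1)=N-2$ proposals where exactly one of the two equalities holds, the two suggested graphs coincide. By \eqref{eq:omega} and $0<\ell'\le1/4$, the chains then meet with probability at least $\ell(-\omega)\ge1/2-\omega/4$.

\smallskip\noindent\emph{Case 2: $f\ne f_0$ and $g\ne g_0$.}
Both chains propose $(f,g)$. The distance stays one if their decisions agree, and is at most two otherwise. The decisions differ with probability
\[
|A_x(f,g)-A_y(f,g)|\le\frac{\beta}{2n}\sum_{v\in f\cup g}|\Dh_v(x)-\Dh_v(y)| .
\]
Each summand is at most one. It vanishes unless $v$ is one of the at most four endpoints of $f_0$ and $g_0$. Because of the clipping, it also vanishes unless $|D_v(x)|\le hn+1$. For such a vertex, with $d=\deg_x(v)$, the number of proposals with $v\in f\cup g$ is at most
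\begin{align*}
d(N-k)+(n-1-d)k&=N\big[2p(1-p)(n-1)+(1-2p)D_v(x)\big]\\
&\le Nn\big[2p(1-p)+h+1/n\big].
\end{align*}

Summing over all proposals and using \eqref{eq:kappa}, we obtain
\begin{align*}
k(N-k)\big(\E\rho(X',Y')-1\big)
&\le-(N-2)\Big(\frac12-\frac\omega4\Big)+2\beta N\Big[2p(1-p)+h+\frac1n\Big]\\
&=N\Big[-\frac12+4\beta\big(p(1-p)+h\big)+O(1/n)\Big]\le-\frac{\kappa N}2 .
\end{align*}
As $k(N-k)\le N^2\le Nn^2/2$, it follows that $\E\rho(X',Y')\le1-\kappa/n^2$.
\end{proof}

\begin{appendices}
\section{Degree concentration and proof of Lemma~\ref{lem:deg}}\label{sec:deg}

This is the only place where the condition $\beta<c_p$ is used. We start with a tail bound for the uniform measure $\nu$.

\begin{lemma}\label{lem:KS}
For every nonzero $w\in\mathbb R^{\I}$ and every $s\ge0$,
\[
\nu\Big(\sum_{f\in\I}w_f\big(\one\{f\in x\}-p\big)\ge s\Big)\le(N+1)\,e^{-c_ps^2/\|w\|_2^2}.
\]
\end{lemma}

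\begin{proof}
Let $\xi$ be Bernoulli$(p)$, and write $2p-1=\tanh b$. The function $t\mapsto\log\cosh\sqrt t$ is concave, since its derivative $\tanh(\sqrt t)/(2\sqrt t)$ is decreasing. At $t=b^2$ this derivative equals $1/c_p$. The tangent line there gives the Kearns--Saul inequality
\[
\log\E e^{2\theta(\xi-p)}=\log\frac{\cosh(b+\theta)}{\cosh b}-\theta\tanh b
\le\frac{(b+\theta)^2-b^2}{c_p}-\theta\tanh b=\frac{\theta^2}{c_p}
\]
for all real $\theta$. By Chernoff's bound, the event in the lemma has probability at most $e^{-c_ps^2/\|w\|_2^2}$ under $G(n,p)$. The measure $\nu$ is $G(n,p)$ conditioned on having $k$ edges. This condition has probability at least $1/(N+1)$, because $k=pN$ is the mode of the binomial distribution.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:deg}]
\textbf{Step 1: the degrees on average.}
Let $z\ne0$ be a possible value of $D$, and take $w_{\{u,v\}}=z_u+z_v$. The sum in Lemma~\ref{lem:KS} is then $\langle z,D(x)\rangle$, and $\|w\|_2^2=(n-2)\|z\|_2^2$ because $\sum_vz_v=0$. With $s=\|z\|_2^2$, we get from \eqref{eq:H} and \eqref{eq:kappa} that
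\[
\mu(D=z)\le e^{\beta\|z\|_2^2/n}\,\nu(D=z)\le(N+1)\,e^{-\kappa\|z\|_2^2/n}.
\]
Let $S=\{x\in\Omega_k:\|D(x)\|_1\le n^{7/4}\}$. Outside $S$ we have $\|D\|_2^2\ge n^{5/2}$ by the Cauchy--Schwarz inequality. There are at most $n^n$ degree sequences, so
\begin{equation}\label{eq:S}
\mu(S^c)\le n^n(N+1)\,e^{-\kappa n^{3/2}} .
\end{equation}

\smallskip\noindent\textbf{Step 2: reshuffling one vertex.}
Fix a vertex $u$ and a possible value $j$ of $D_u$, and let $X\sim\nu(\,\cdot\mid D_u=j)$. List the positions as $f_1,\dots,f_N$, beginning with the $m=\binom{n-1}2$ positions that avoid $u$. Let $\tau_i$ transpose $f_i$ with a uniform element of $\{f_1,\dots,f_i\}$, independently for different $i$ and independently of $X$. Define
\[
X'=\tau_N\cdots\tau_{m+1}X .
\]
By induction on $i$, the product $\tau_i\cdots\tau_1$ is a uniform permutation of $\{f_1,\dots,f_i\}$; this is the Fisher--Yates shuffle \citep[Section~3.4.2]{Knuth}. Hence $\tau_N\cdots\tau_1X\sim\nu$. The first $m$ factors only permute positions that avoid $u$, which preserves the law of $X$. They can therefore be omitted, and $X'\sim\nu$.

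Let $v\ne u$. Each of the $n-1$ transpositions defining $X'$ changes $D_v$ by at most one, and only if one of its two positions contains $v$. The position $f_i$ contains $v$ for exactly one $i>m$. For each $i>m$, the random position contains $v$ with probability at most $(n-1)/m$. Thus
\[
\E\big[\,|D_v(X')-D_v(X)|\ \big|\ X\big]\le1+(n-1)^2/m\le4 .
\]
In $H(X')$, discard the term of $u$, and apply $(a+\Delta)^2\ge a^2-2|a||\Delta|$ to the other terms. This gives
\[
\E[H(X')\mid X]\ge H(X)-\frac{\beta j^2}n-\frac{8\beta}n\|D(X)\|_1 .
\]
Jensen's inequality, applied conditionally on $X$, now shows that
\[
Z=\E e^{H(X')}\ge e^{-\beta j^2/n-8\beta n^{3/4}}\,\E\big[e^{H(X)};\,X\in S\big].
\]
Lemma~\ref{lem:KS} with $w_f=\pm\one\{u\in f\}$ gives $\nu(D_u=j)\le(N+1)e^{-c_pj^2/n}$. Therefore
\begin{equation}\label{eq:one}
\mu\big(S\cap\{D_u=j\}\big)=\nu(D_u=j)\,\frac{\E[e^{H(X)};\,X\in S]}{Z}
\le(N+1)\,e^{-\kappa j^2/n+8\beta n^{3/4}} .
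\end{equation}

\smallskip\noindent\textbf{Step 3: union bound.}
If $|j|>\eps n/5$, then $\kappa j^2/n\ge cn/\kappa\ge4cn$. There are at most $n^2$ pairs $(u,j)$, so \eqref{eq:S} and \eqref{eq:one} yield
\[
\mu(R_{\eps/5}^c)\le(N+1)\Big(n^ne^{-\kappa n^{3/2}}+n^2e^{-4cn+8\beta n^{3/4}}\Big)\le e^{-2cn}.\qedhere
\]
\end{proof}
\end{appendices}

\end{document}
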